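# Recognising double categories of contextful arrows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capucci and Myers construct a trifunctor Ctx from contextads to double categories, unifying the Kleisli, Para and Span constructions. They ask whether a contextad can be recovered from a double category with suitable factorisations. We prove that Ctx is fully faithful and determine its image. A double category comes from a contextad exactly when it has companions and its target functor is a free opfibration, and the contextad is then essentially unique. Full faithfulness and a form of the recognition theorem hold in every 2-category in which Ctx was defined. As applications we characterise double categories of corners, Para constructions, and the monads that transpose to contextads.

## 1. Introduction

A contextad $M$ on a category $C$ assigns to each object $A$ a category of grades $P$, and to each grade an extended context $|P|$, written $A\odot P$ in [CM]. The double category $\mathrm{Ctx}(M)$ has tight category $C$. Its loose arrows $A\nrightarrow B$ are the pairs $(P,\ f:|P|\to B)$.

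### Previous results

The main theorem of Capucci and Myers [CM, §5] gives a trifunctor Ctx from contextads to double categories, internally to any *paradise* (see §2). It is obtained from a partly conjectural description of the Kleisli completion of a tricategory, due to Miranda. They also show that:

- $\mathrm{Ctx}(M)$ has companions;
- Kleisli categories of polynomial monads arise from contextads;
- Para of a monoidal action of a braided category is monoidal.

They leave open the reconstruction problem [CM, §7], and the extension from polynomial to parametric right adjoint monads.

Buckley and Garner [BG] recently built a *double category of corners* from each co-crossed double category, recovering spans, $T$-spans and polynomials. This is the case of Ctx in which the counit and comultiplication are identities.

These results construct double categories. Converses are known for double categories of spans [A] and relations [HN], using conjoints and finite products. One dimension lower there are converses for factorisation systems [RW, Št]. I know of no previous description of the image of Ctx, and no proof that it is full.

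### New results

Let $\mathbb D$ be a pseudo double category, with source and target functors $s,t:D_1\to C$ and loose composition $x;y$. Write $f_*$ for a companion of a tight arrow $f$.

An **extension cell** is a $t$-opcartesian cell $\xi$ with $s\xi$ an identity. When companions exist, these are the canonical cells $y\to y;k_*$, up to globular isomorphism.

A loose arrow $g$ is **generic** if, for every extension cell $\xi:y\to y'$, every cell $g\to y'$ factors uniquely through $\xi$.

**Theorem A (recognition).** *The following are equivalent.*

1. *$\mathbb D$ is equivalent over $C$ to $\mathrm{Ctx}(M)$ for a contextad $M$ on $C$.*
2. *$\mathbb D$ has companions, and every loose arrow is globularly isomorphic to $g;f_*$ with $g$ generic.*
3. *$\mathbb D$ has companions, and $t$ is a free opfibration: it is equivalent in $\mathbf{Cat}/C$ to the projection $a\downarrow C\to C$ for some functor $a$.*

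*The contextad is then unique up to equivalence, and its grades are the generic arrows.*

Theorem 4.1 is the version for an arbitrary paradise.

**Theorem B (full faithfulness).** *Let $M,M'$ be contextads in any paradise. Every double functor $\mathrm{Ctx}(M)\to\mathrm{Ctx}(M')$ is globularly isomorphic to one induced by a morphism of contextads. Moreover, Ctx is bijective on transformations and on modifications.*

Thus the trifunctor of [CM] is a triequivalence onto an explicitly described full sub-tricategory. In particular, the factorisation sought in [CM] is a property of a double category and needs no additional structure. Our proofs use the explicit description of Ctx on cells, and do not use the conjectural universal property.

Theorem C (§6) replaces generic factorisations by a continuity condition. In §7 we characterise the Buckley–Garner double categories. For $C$ with a terminal object, we also characterise Para constructions and prove that a monoidal Para forces a braiding. Finally, for such $C$, we show that a monad transposes compatibly with pure maps if and only if it is a parametric right adjoint.

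Our generic arrows adapt the generic morphisms of Diers, Joyal and Weber; see [W], and [Wa] for a bicategorical version. The other borrowed idea is the *commuter cell* of Grandis and Paré [P].

## 2. Conventions and commuter cells

Double categories and double functors are pseudo. We write $U$ for loose identities, and orient the constraints as
$$\mathfrak a:x;(y;z)\to(x;y);z,\qquad \mathfrak l:U;x\to x,\qquad \mathfrak r:x;U\to x .$$
A cell $\theta$ has left side $s\theta$ and right side $t\theta$. It is *globular* if both are identities. An *equivalence over $C$* is an equivalence of double categories that is the identity on $C$ and has globular unit and counit.

Let $H,H'$ be double functors over $F,G:C\to C'$. A *loose transformation* $H\Rightarrow H'$ consists of a functor $\sigma:C\to D'_1$ with $s\sigma=F$ and $t\sigma=G$, and natural globular isomorphisms
$$\nu_x:\sigma_A;H'x\to Hx;\sigma_B\qquad(x:A\nrightarrow B)$$
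satisfying the usual unit and composition axioms. A *modification* is a natural globular map $\sigma\to\sigma'$ commuting with $\nu$. These are the 2-cells and 3-cells used in [CM].

**Working in a paradise.** A paradise is a 2-category $\mathcal K$ with arrow objects $C^\downarrow$ and a class of *display maps*. This class contains the isomorphisms and the domain maps $C^\downarrow\to C$, and is closed under composition. Strict pullbacks of displays exist and are displays. A double category in $\mathcal K$ is a pseudocategory whose source map is a display. The basic example is $\mathbf{Cat}$, with all functors as displays.

We argue with objects and morphisms. In $\mathcal K$, read these as objects and morphisms of the categories $\mathcal K(X,-)$, for all $X$. Cleavages and companions are chosen compatibly with precomposition. For companions, this means that the universal arrow at $X=C^\downarrow$ has a companion.

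In the results stated for paradises, every category we form is an iterated pullback of displays. Every functor or transformation we form is given by a formula or a unique factorisation that commutes with precomposition. By the Yoneda lemma, these constructions exist in $\mathcal K$.

**Companions.** A companion of $f:A\to B$ is a loose arrow $f_*$ with cells $b_f:U_A\to f_*$ and $d_f:f_*\to U_B$, of sides $(1,f)$ and $(f,1)$, such that
$$d_fb_f=U_f,\qquad \mathfrak r\,(b_f;d_f)=\mathfrak l .$$
The following facts are standard [Sh, §4]. The cell $x\to x;k_*$ induced by $b_k$ is $t$-opcartesian, and the cell $h_*;y\to y$ induced by $d_h$ is $s$-cartesian. Hence a cell $\theta:x\to y$ with sides $(h,k)$ factors uniquely as
$$x\longrightarrow x;k_*\xrightarrow{\ \hat\theta\ }h_*;y\longrightarrow y \tag{1}$$
with $\hat\theta$ globular. Up to constraints, $\hat\theta=b_h;\theta;d_k$. Call $\theta$ a **commuter** if $\hat\theta$ is invertible. This does not depend on the choice of companions.

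**Lemma 2.1.** *In double categories with companions:*

(a) *the cells $U_h$ are commuters, and loose composites of commuters are commuters;*

(b) *double functors preserve commuters;*

(c) *the extension cells are the commuters with identity left side;*

(d) *for a loose transformation $\sigma$, every cell $\sigma_h$ is a commuter.*

*Proof.* (a) Up to constraints, $\widehat{U_h}$ is $b_h;d_h$, which is invertible. If $\theta,\theta'$ share the side $k$, then $d_kb_k=U_k$ gives $\widehat{\theta;\theta'}=(\hat\theta;1)(1;\hat\theta')$ up to constraints.

(b) Double functors preserve companions together with their cells [HS, Lemma 3.13]. So they preserve the formula for $\hat\theta$ up to invertible constraints.

(c) For $h=1$, (1) expresses $\theta$ as an opcartesian cell followed by $\hat\theta$ and a globular isomorphism.

(d) Naturality at $b_h$ gives $\nu_{h_*}(1;H'b_h)=(Hb_h;\sigma_h)\,\nu_{U}$. Compose with $Hd_h;1$ and use the unit axiom for $\nu$. Up to unit constraints we get
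$$\sigma_h=(Hd_h;1)\,\nu_{h_*}\,(1;H'b_h).$$
This is the factorisation (1) of $\sigma_h$, and its middle term is invertible. ∎

## 3. Contextads as exact double categories

### Definitions

A **carrier** is a span $C\xleftarrow{p}M\xrightarrow{|\cdot|}C$ in which $p$ is a cloven fibration and a display. Write $\bar h:h^*P\to P$ for chosen lifts. *Vertical* means $p$-vertical. As in [CM], we suppress the canonical isomorphisms $1^*P\cong P$ and $h^*k^*P\cong(kh)^*P$.

Let $M_n$ be the category of strings $(P_1,\dots,P_n)$ with $pP_{i+1}=|P_i|$, and put $M_0=C$.

A **contextad** [CM, §3] is a carrier with the following data:

- functors $I:C\to M$ and $\otimes:M_2\to M$ over $C$, such that each $Ih$ is cartesian, and $\varphi\otimes\psi$ is cartesian whenever $\varphi,\psi$ are;
- natural maps $\varepsilon:|I_A|\to A$ and $\delta:|P\otimes Q|\to|Q|$;
- natural vertical isomorphisms
$$\lambda:I\otimes\varepsilon^*P\to P,\qquad \rho:P\otimes I\to P,\qquad \alpha:P\otimes(Q\otimes R)\to(P\otimes Q)\otimes\delta^*R .$$

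The axioms are
$$|\lambda|=|\bar\varepsilon|\,\delta,\qquad |\rho|=\varepsilon\delta,\qquad |\bar\delta|\,\delta\,|\alpha|=\delta\delta, \tag{C1}$$
$$(\rho_P\otimes\bar\varepsilon\bar\delta)\,\alpha_{P,I,\varepsilon^*Q}=1\otimes\lambda_Q, \tag{C2}$$
$$(\alpha_{P,Q,R}\otimes\mathrm{can})\,\alpha_{P,Q\otimes R,\delta^*S}\,(1\otimes\alpha_{Q,R,S})
=\alpha_{P\otimes Q,\delta^*R,|\bar\delta|^*S}\,(1\otimes\kappa^{-1})\,\alpha_{P,Q,R\otimes S}. \tag{C3}$$
Here $\kappa:\delta^*R\otimes|\bar\delta|^*S\to\delta^*(R\otimes S)$ compares two cartesian lifts, and $\mathrm{can}$ is the map over $|\alpha|$ commuting with the cartesian maps to $S$.

For a carrier, put $E=|\cdot|\downarrow C$. Its objects are pairs $(P,f:|P|\to B)$. A morphism, or *cell*, $(P,f)\to(P',f')$ is a pair $(\varphi,k)$ with $f'|\varphi|=kf$. Put
$$\pi(P,f)=P,\qquad s=p\pi,\qquad t(P,f)=B,\qquad jP=(P,1).$$
A globular cell is determined by its image under $\pi$, and is invertible exactly when that image is.

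Let $E_n$ be the category of composable $n$-strings, with $E_0=C$. Then $j$ induces fully faithful functors $j:M_n\to E_n$.

Call $(\varphi,k)$ **exact** if $\varphi$ is cartesian. A morphism of $E_n$ is exact if all its components are, so every morphism of $E_0$ is exact.

Fix a second carrier, with associated category $E'$, and functors $F,G:C\to C'$. A *map* $H:E_n\to E'$ is a functor with $sH=Fs$ and $tH=Gt$. Maps $M_n\to E'$ are defined likewise. A map is **exact** if it preserves exact morphisms. Exact maps are closed under substitution.

### The restriction lemma

**Lemma 3.1.**

(a) *For exact maps $H,H':E_n\to E'$, restriction is a bijection from globular natural transformations $H\Rightarrow H'$ to globular natural transformations $Hj\Rightarrow H'j$. It preserves and reflects invertibility.*

(b) *A map $K:M_n\to E'$ sending strings of cartesian morphisms to exact cells is globularly isomorphic to $Hj$ for an exact map $H$.*

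*Proof.* The case $n=0$ is trivial. For $x=((P_i,f_i))_i$, put $Q_1=P_1$ and $q_1=1$, and recursively
$$g_i=f_i|q_i|,\qquad q_{i+1}=\bar g_i:\ Q_{i+1}=g_i^*P_{i+1}\to P_{i+1}.$$
Set $rx=(Q_i)_i$ and $c_x=((q_i,g_i))_i:jrx\to x$.

A morphism $j(R_i)_i\to x$ is a family $\varphi_i:R_i\to P_i$ with $p\varphi_{i+1}=f_i|\varphi_i|$. By induction and cartesianness, it factors uniquely as $\varphi_i=q_i\psi_i$ with $p\psi_{i+1}=|\psi_i|$. So $j\dashv r$ with counit $c$. The morphism $c_x$ is exact with identity left side. By cancellation of cartesian morphisms, $r$ sends exact morphisms to cartesian strings.

(a) The morphism $\pi H(c_x)$ is cartesian and vertical, hence invertible, and the same holds for $H'$. Naturality forces
$$\pi\theta_x=\pi H'(c_x)\circ\pi\theta_{jrx}\circ\big(\pi H(c_x)\big)^{-1}. \tag{2}$$
Conversely, given $\theta$ on the image of $j$, formula (2) defines a globular cell, because $H(c_x)$ and $H'(c_x)\theta_{jrx}$ have the same sides. It is natural, since each factor is. It extends the given transformation, since $j$ is full. The claim about invertibility follows from (2).

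(b) Write $K(Q)=(K^\flat Q,\ m_Q:|K^\flat Q|\to G|Q_n|)$, and put
$$Hx=(K^\flat rx,\ G(g_n)\,m_{rx}).$$
This map is exact, and $rj\cong1$ gives $Hj\cong K$. ∎

For a contextad, the maps $(I,\varepsilon)$ and $(\otimes,\delta)$ extend in this way to
$$U_A=(I_A,\varepsilon),\qquad (P,f);(Q,g)=(P\otimes f^*Q,\ g\,|\bar f|\,\delta). \tag{3}$$
These are the identities and composition of $\mathrm{Ctx}(M)$. Call a double category structure on the span $E$ **exact** if $U$ and $;$ are exact maps.

**Proposition 3.2.**

(a) *For a contextad, (3) underlies an exact double category $\mathrm{Ctx}(M)$. Conversely, every exact structure on $E$ is isomorphic to one of this form. One may take $(I,\varepsilon)$ and $(\otimes,\delta)$ to be any maps globularly isomorphic to $U$ and to $(P,Q)\mapsto jP;jQ$.*

(b) *An exact structure has companions, and its commuters are precisely the exact cells.*

*Proof.* (a) By Lemma 3.1, exact operations $U$ and $;$ are isomorphic to ones of the form (3), and constraints transport along these isomorphisms. So it suffices to show that coherent constraints for (3) correspond to triples $(\lambda,\rho,\alpha)$ satisfying (C1)–(C3). We have
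$$U;jP=(I\otimes\varepsilon^*P,\ |\bar\varepsilon|\delta),\qquad jP;U=(P\otimes I,\ \varepsilon\delta),$$
$$jP;(jQ;jR)=(P\otimes(Q\otimes R),\ \delta\delta),\qquad (jP;jQ);jR=((P\otimes Q)\otimes\delta^*R,\ |\bar\delta|\delta).$$
By Lemma 3.1(a), natural globular isomorphisms $\mathfrak l,\mathfrak r,\mathfrak a$ therefore correspond to $\lambda,\rho,\alpha$ satisfying (C1). Formula (2) gives the constraints described in [CM].

By the same lemma, the triangle and pentagon can be tested on strings in the image of $j$, after applying $\pi$. Since $r(jP,U,jQ)=(P,I,\varepsilon^*Q)$, formula (2) turns the triangle into (C2).

For the pentagon, take $(w,x,y,z)=(jP,jQ,jR,jS)$. The three associators with a composite argument are computed from
$$r(w,\,x;y,\,z)=(P,\ Q\otimes R,\ \delta^*S),\qquad r(w,\,x,\,y;z)=(P,\ Q,\ R\otimes S),$$
$$r(w;x,\,y,\,z)=(P\otimes Q,\ \delta^*R,\ |\bar\delta|^*S).$$
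In (2), each is conjugated by the images under $\pi$ of the two bracketings of the counit $(c_1,c_2,c_3)$. For the last string, $\pi(c_1;(c_2;c_3))=1\otimes\kappa$. The other five conjugating maps are identities or suppressed identifications of iterated reindexings. So the pentagon becomes (C3).

(b) Put $f_*=(I_A,f\varepsilon)$, $b_f=(1,f)$ and $d_f=(If,1)$. Then $d_fb_f=U_f$. Naturality of the unitors and $\mathfrak r_U=\mathfrak l_U$ give
$$d_f\,\mathfrak r\,(b_f;d_f)=\mathfrak r_U(U_f;d_f)=\mathfrak l_U(U_f;d_f)=d_f\,\mathfrak l .$$
Since $If$ is cartesian, $d_f$ can be cancelled from globular cells. This proves the second companion identity.

The cells $b_f$ and $d_f$ are exact, so the two outer cells of (1) are exact. The first has identity left side, so its image under $\pi$ is invertible. Hence $\pi\theta$ is cartesian if and only if the vertical morphism $\pi\hat\theta$ is invertible. ∎

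## 4. Recognition

**Theorem 4.1.** *A double category $\mathbb D$ in a paradise is equivalent over $C$ to some $\mathrm{Ctx}(M)$ if and only if it has companions and satisfies:*

**(G)** *There is an adjunction $j\dashv r$, with $j:M\to D_1$, such that the unit is invertible, $sj$ is a display, the counit $c$ consists of extension cells, and $r$ inverts extension cells.*

*In that case the carrier may be taken to be $(sj,tj)$, and $x$ is generic if and only if $c_x$ is invertible.*

*Proof.* **Necessity.** By Proposition 3.2(b) and Lemma 2.1(c), $\mathrm{Ctx}(M)$ has companions, and its extension cells are the $(\varphi,k)$ with $\varphi$ a vertical isomorphism. So $j\dashv\pi$, with counit $(1,f):jP\to(P,f)$, satisfies (G). Both conditions transport along equivalences over $C$.

**Sufficiency.** Put $p=sj$ and $|\cdot|=tj$, and let $\iota$ be the unit. Since $sc$ is an identity, $pr=s$. The triangle identity then shows that $\iota$ is vertical.

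*Step 1: $p$ is a fibration.* Under the bijection $M(P,rx)\cong D_1(jP,x)$, morphisms over $h$ correspond to cells with left side $h$. So $r$ takes $s$-cartesian cells to $p$-cartesian morphisms. A cleavage is therefore given by
$$r(h_*;jP)\longrightarrow rjP\xrightarrow{\ \iota^{-1}}P .$$
Thus $(p,|\cdot|)$ is a carrier, and we may form $E$.

*Step 2: the spans $D_1$ and $E$ are equivalent.* Define maps of spans
$$\Phi x=(rx,\ tc_x),\qquad \Psi(P,f)=jP;f_* .$$
Here $\Psi$ acts on morphisms through the opcartesian cells $\xi:jP\to jP;f_*$.

Since $c_x$ is an extension cell, it induces a natural globular isomorphism $\Psi\Phi x\cong x$. In the other direction, $\varphi=r\xi\circ\iota$ is a vertical isomorphism, because $r$ inverts $\xi$. It satisfies $c\circ j\varphi=\xi$, hence $tc\circ|\varphi|=f$. So it gives a natural globular isomorphism $(P,f)\cong\Phi\Psi(P,f)$.

*Step 3: $\theta$ is a commuter if and only if $\Phi\theta$ is exact.* Apply $r$ to (1). The first cell becomes invertible, and the last becomes cartesian by Step 1. So $r\theta$ is cartesian if and only if $r\hat\theta$ is invertible. This says that the globular cell $\Phi\hat\theta$ is invertible. By Step 2, that holds if and only if $\hat\theta$ is invertible.

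*Step 4: transport.* Transport the pseudomonoid structure of $\mathbb D$ along the equivalence of spans. This makes $E$ a double category equivalent to $\mathbb D$ over $C$, with identities $\Phi U$ and composition $\Phi(\Psi x;\Psi y)$.

By Step 3 and $\Phi\Psi\cong1$, the map $\Psi$ takes exact cells to commuters, and $\Phi$ takes commuters to exact cells. By Lemma 2.1(a), the transported structure is exact. By Proposition 3.2(a), it comes from a contextad.

**Generic arrows.** Each $jP$ is generic, because $r$ inverts extension cells. If $x$ is generic, then $c_xm=1$ for some $m$. Then $c_xmc_x=c_x$, and genericity of $jrx$ gives $mc_x=1$. ∎

In particular, *$(P,f)$ is generic in $\mathrm{Ctx}(M)$ exactly when $f$ is invertible.*

**Proof of Theorem A.** The implication (1)⇒(3) follows from Proposition 3.2(b) and the definition of $E$.

(3)⇒(2). The opcartesian morphisms of $a\downarrow C$ are the $(\varphi,k)$ with $\varphi$ invertible. Maps out of an object $(P,1)$ lift uniquely through them, and every object receives one from some $(P,1)$. Equivalences in $\mathbf{Cat}/C$ preserve opcartesian morphisms. Hence every loose arrow $x$ receives an opcartesian cell $g\to x$ with $g$ generic.

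Let this cell have sides $(h,k)$. Comparison with $g\to g;k_*$ shows that $h$ is invertible. Precompose with the cartesian, hence invertible, cell $(h^{-1})_*;g\to g$. The result is an extension cell from a generic arrow to $x$, as (2) requires.

(2)⇒(1). Let $M\subseteq D_1$ be the full subcategory of generic arrows. For each $x$ choose an extension cell $c_x:rx\to x$ with $rx$ generic. By the definition of genericity, $c_x$ is a coreflection into $M$. By that definition and the Yoneda lemma, $r$ inverts extension cells. So (G) holds, and Theorem 4.1 applies.

Uniqueness is Corollary 5.1 below. ∎

Companions cannot be omitted from (3). If $C$ has an initial object, the double category with $D_1=C$ has a free opfibration as its target functor, but only identities have companions.

## 5. Full faithfulness

We recall the higher cells of contextads from [CM, §5]. Their coherence laws are those for morphisms of pseudomonads. In writing these laws we omit reindexing and the comparisons between cartesian lifts; they are inserted as in (C3).

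A **morphism** $M\to M'$ consists of a functor $F:C\to C'$, a cartesian functor $F^\flat:M\to M'$ over $F$, a natural map $\ell:|F^\flat P|\to F|P|$, and natural vertical isomorphisms
$$\eta:F^\flat I\to I,\qquad \mu:F^\flat(P\otimes Q)\to F^\flat P\otimes\ell^*F^\flat Q .$$
These satisfy
$$\varepsilon|\eta|=F\varepsilon\circ\ell,\qquad \ell\,|\bar\ell|\,\delta\,|\mu|=F\delta\circ\ell, \tag{M1}$$
$$\lambda(\eta\otimes1)\mu=F^\flat\lambda,\qquad \rho(1\otimes\eta)\mu=F^\flat\rho,\qquad (\mu\otimes1)\,\mu\,F^\flat\alpha=\alpha\,(1\otimes\mu)\,\mu. \tag{M2}$$
The induced map on loose arrows is $H_F(P,f)=(F^\flat P,\ Ff\circ\ell)$.

A **transformation** $F\Rightarrow G$ consists of a functor $e:C\to M'$ over $F$, a natural map $\tau:|e_A|\to GA$, and natural vertical isomorphisms
$$\nu_P:e_{pP}\otimes\tau^*G^\flat P\to F^\flat P\otimes\ell^*e_{|P|}.$$
Like every 2-cell of left-fibrant spans in [CM], $e$ is cartesian, meaning that each $eh$ is cartesian. The laws are
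$$\tau\,|\bar\ell|\,\delta\,|\nu|=\ell\,|\bar\tau|\,\delta, \tag{T1}$$
$$\lambda(\eta\otimes1)\nu_I=\rho(1\otimes\eta),\qquad
(\mu\otimes1)\nu_{P\otimes Q}=\alpha(1\otimes\nu_Q)\alpha^{-1}(\nu_P\otimes1)\alpha(1\otimes\mu). \tag{T2}$$

A **modification** is a natural vertical map $\omega:e\to e'$ with $\tau'|\omega|=\tau$ and $\nu'(\omega\otimes1)=(1\otimes\omega)\nu$.

**Proof of Theorem B.** *Double functors.* Let $H$ be a double functor over $F$. It preserves commuters by Lemma 2.1(b), so it is exact by Proposition 3.2(b). Write $Hj=(F^\flat,\ell)$. Then $F^\flat$ is cartesian, and Lemma 3.1(a) gives $H\cong H_F$. Transporting the constraints, we may assume $H=H_F$.

By Lemma 3.1(a), natural globular isomorphisms $HU\to UF$ and $H(x;y)\to Hx;Hy$ correspond to natural globular isomorphisms
$$(F^\flat I,\ F\varepsilon\circ\ell)\to(I,\varepsilon),$$
$$(F^\flat(P\otimes Q),\ F\delta\circ\ell)\to(F^\flat P\otimes\ell^*F^\flat Q,\ \ell|\bar\ell|\delta).$$
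These are exactly the pairs $\eta,\mu$ satisfying (M1).

The three axioms of a double functor are equations between transformations of exact maps. They can therefore be tested at $jP$ and at $(jP,jQ,jR)$. By (2), the compositors with an identity or composite argument become $\mu$ at
$$(I,\varepsilon^*P),\qquad (P,I),\qquad (P\otimes Q,\delta^*R),\qquad (P,Q\otimes R).$$
The associator of the codomain becomes $\alpha$ at $(F^\flat P,\ \ell^*F^\flat Q,\ |\bar\ell|^*\ell^*F^\flat R)$. The conjugating maps in (2) are the omitted comparisons. So the three axioms are (M2), and double functor structures on $H_F$ correspond bijectively to morphism structures on $(F,F^\flat,\ell)$.

*Transformations.* A pair $(e,\tau)$ is precisely an exact map $\sigma:C\to E'$. By Lemma 2.1(d) and Proposition 3.2(b), the functor $\sigma$ underlying *any* loose transformation is exact.

Consequently $x\mapsto\sigma_{sx};H_Gx$ and $x\mapsto H_Fx;\sigma_{tx}$ are exact maps. Their values at $jP$ are
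$$(e\otimes\tau^*G^\flat P,\ \ell|\bar\tau|\delta)\qquad\text{and}\qquad(F^\flat P\otimes\ell^*e,\ \tau|\bar\ell|\delta).$$
By Lemma 3.1(a), natural globular isomorphisms between these maps correspond bijectively to families $\nu_P$ satisfying (T1). The two pseudonaturality axioms can be tested at objects and at $(jP,jQ)$. Since $rU=I$ and $r(jP;jQ)=P\otimes Q$, formula (2) turns them into (T2).

*Modifications.* A natural globular map $\sigma\to\sigma'$ is a natural vertical $\omega$ with $\tau'|\omega|=\tau$. By Lemma 3.1(a), its compatibility with $\nu$ can be tested at $jP$. There it reads $\nu'(\omega\otimes1)=(1\otimes\omega)\nu$. ∎

A globular isomorphism of double functors gives a loose equivalence with identity components. So Theorem B says that Ctx is a biequivalence on each hom-bicategory.

**Corollary 5.1.** *An equivalence $\mathrm{Ctx}(M)\simeq\mathrm{Ctx}(M')$ over $C$ is induced, up to isomorphism, by a morphism $(1_C,F^\flat,\ell,\eta,\mu)$ with $F^\flat$ an equivalence and $\ell$ invertible.*

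*Proof.* Theorem B supplies the morphism. An equivalence over $C$ restricts to an equivalence between the categories of generic arrows. Hence $(F^\flat P,\ell)$ is generic, so $\ell$ is invertible, and $F^\flat$ is an equivalence. ∎

## 6. A continuity criterion

From now on we work in $\mathbf{Cat}$. Write $\mathbb D(A,B)$ for the category of loose arrows $A\nrightarrow B$ and globular cells.

Suppose that $\mathbb D$ has companions and that $C$ has a terminal object $1$. For $P:A\nrightarrow1$, let $N_P(B)$ be the set of globular isomorphism classes of pairs
$$(x:A\nrightarrow B,\ \text{an extension cell }x\to P).$$
This is a functor of $B$, via $x\mapsto x;k_*$.

**Theorem C.** *Such a $\mathbb D$ is equivalent over $C$ to some $\mathrm{Ctx}(M)$ if and only if:*

(L1) *each functor $-;!_*:\mathbb D(A,B)\to\mathbb D(A,1)$ is faithful and induces equivalences on all slice categories;*

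(L2) *each $N_P$ is representable.*

*Suppose also that $C$ is locally small, complete and well-powered, with a small cogenerating set, and that each $N_P(B)$ is small. Then (L2) may be replaced by the condition that each $N_P$ preserves small wide pullbacks.*

These extra hypotheses on $C$ hold for every Grothendieck topos. Condition (L1) is related to the groupoid fibration axiom for Street's calibrated bicategories; see [BG].

*Proof.* In $\mathrm{Ctx}(M)$, the functor in (L1) is isomorphic to the discrete fibration $(P,f)\mapsto P$, and $N_P\cong C(|P|,-)$. This proves necessity.

For sufficiency, fix $A$. At first consider only cells with left side $1_A$. Condition (L1) implies that $-;!_*$ reflects isomorphisms. It also gives:

(∗) Let $Q:A\nrightarrow1$, let $\xi:y\to Q$ be an extension cell, and let $\varphi:P\to Q$ be globular. Then there are an extension cell $\zeta:w\to P$ and a globular cell $\theta:w\to y$ with $\xi\theta=\varphi\zeta$. They are unique up to isomorphism of $w$.

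Let $\gamma:g\to P$ be a universal element of $N_P$. For each extension cell $\zeta:w\to P$, we claim there is exactly one $\beta:g\to w$ with $\zeta\beta=\gamma$, and that $\beta$ is an extension cell.

Indeed, any such $\beta$ factors as $g\to g;k_*\to w$. The second cell is invertible, because its image under $-;!_*$ is. So $\beta$ amounts to a map $k$ with $N_P(k)[g,\gamma]=[w,\zeta]$, together with an isomorphism witnessing this equation. There is exactly one such $k$ by universality, and exactly one witness by faithfulness.

Now let $\xi:y\to Q$ be as in (∗). Any cell $g\to Q$ equals $\varphi\gamma$ for a unique globular $\varphi$. With $\zeta,\theta$ from (∗) and $\beta$ from the claim, $\theta\beta$ lifts this cell through $\xi$.

Any other lift factors as $g\to g;k_*\xrightarrow{\theta'}y$. The cell $\gamma$ induces an extension cell $\zeta':g;k_*\to P$, and $\xi\theta'=\varphi\zeta'$ by opcartesianness. By uniqueness in (∗) and in the claim, this lift equals $\theta\beta$.

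So cells out of $g$ lift uniquely through extension cells whose codomain ends at $1$. For a general extension cell $y\to y'$, compose with $y'\to y';!_*$ and apply two-out-of-three for bijections.

Finally, cells $g\to y$ with left side $h$ correspond to cells $g\to h_*;y$ with identity left side, and $h_*;-$ preserves extension cells by Lemma 2.1. Hence $g$ is generic.

Taking $P=x;!_*$, the claim gives an extension cell from a generic arrow to any $x$. Theorem A now applies.

For the last statement, $N_P(1)$ is a singleton. So if $N_P$ preserves wide pullbacks, it preserves all small limits. It is then representable by the special adjoint functor theorem. ∎

For example, sets, functions and relations do not come from any contextad. The total relation $1\nrightarrow2$ has four subrelations, while its image $1\nrightarrow1$ has two, so (L1) fails.

## 7. Applications

### Corners

A double category is *co-crossed* [BG] if its target functor is a fibration whose cartesian cells are closed under loose identities and composition. Its double category of corners has as loose arrows the spans with a loose backward leg and a tight forward leg. These compose by cartesian lifting.

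When $\varepsilon$ and $\delta$ are identities, (C1)–(C3) say exactly that the carrier is a double category. So these contextads are the loose opposites of co-crossed double categories, and (3) is the composition of corners.

**Corollary 7.1.** *$\mathbb D$ is equivalent over $C$ to a double category of corners if and only if it satisfies Theorem A(2), its loose identities are generic, and its generic arrows are closed under composition.*

*Proof.* If $\varepsilon$ and $\delta$ are identities, the closure conditions follow from (3), since $(P,f)$ is generic exactly when $f$ is invertible.

Conversely, in the proof of Theorem A choose $c_x=1$ for generic $x$. Then $\Phi U=(U,1)$, and $\Phi(P;Q)=(P;Q,\,1)$ for generic $P,Q$. By Proposition 3.2(a), we may take $I=U$ and $P\otimes Q=P;Q$, with $\varepsilon$ and $\delta$ identities. ∎

In particular, $\mathrm{Ctx}(M)$ is equivalent over $C$ to a double category of corners exactly when $\varepsilon$ and $\delta$ are invertible.

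### Para constructions

A colax action of a monoidal category $N$ on $C$, or graded comonad, is a contextad on the projection $C\times N\to C$ whose $I,\otimes,\lambda,\rho,\alpha$ do not depend on the $C$-variable [CM, §4]. Its double category is $\mathrm{Para}(C,N)$.

**Corollary 7.2.** *Let $C$ have a terminal object. Then $\mathbb D$ is equivalent over $C$ to Para of a colax action if and only if it satisfies Theorem A(2) and each functor*
$$!_*;-:\mathbb D(1,1)\to\mathbb D(A,1)$$
*is an equivalence. The acting monoidal category is then $\mathbb D(1,1)$, up to equivalence. The action is strong exactly when the generic arrows include the identities and are closed under composition.*

*Proof.* In $\mathrm{Ctx}(M)$ the displayed functor is isomorphic to reindexing along $A\to1$. This proves necessity.

Conversely, let $N$ be the fibre of $M$ over $1$. The hypothesis makes $(A,P)\mapsto{!^*P}$ a fibred equivalence $C\times N\to M$. So we may take $M=C\times N$ in (G).

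Since $I$ and $\otimes$ are cartesian, their $N$-components invert morphisms in the $C$-variable. The maps $A\to1$ therefore make them vertically isomorphic to functors independent of $A$. By Proposition 3.2(a) we may use those functors instead. Naturality along $A\to1$ then makes $\lambda,\rho,\alpha$ independent of $A$.

Finally, $P\mapsto(P,!)$ is a monoidal isomorphism $N\cong\mathrm{Para}(C,N)(1,1)$. The last claim follows from (3). ∎

The braiding hypothesis in the monoidality theorem of [CM, §6] is necessary, in the following sense.

**Proposition 7.3.** *If $C$ has a terminal object and $\mathrm{Para}(C,N)$ admits any monoidal double category structure, then $N$ admits a braiding.*

*Proof.* Regard $N$ as a double category $\mathbb BN$ with trivial tight category. There are double functors
$$\mathbb BN\xrightarrow{\ i\ }\mathrm{Para}(C,N)\xrightarrow{\ q\ }\mathbb BN,\qquad iP=(P,!):1\nrightarrow1,\qquad q(P,f)=P,$$
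with $qi=1$. Given a monoidal structure $(\boxtimes,J)$, the formula $m(P,Q)=q(iP\boxtimes iQ)$ defines a strong monoidal functor $N\times N\to N$.

The tight arrow $!:J\to1$ induces a monoidal transformation $q(U_J\boxtimes i-)\Rightarrow m(I,-)$ with components $q(U_!\boxtimes1)$. By Lemma 2.1 these are commuters in $\mathbb BN$, hence invertible. Combining this with the left unitor of $\boxtimes$ gives a monoidal isomorphism $m(I,-)\cong1$. Symmetrically, $m(-,I)\cong1$.

A monoidal category with such a unital strong monoidal multiplication admits a braiding [JS, §5]. ∎

Some hypothesis on $C$ is needed. Let a nonabelian group act on itself, viewed as a discrete category. Then Para has exactly one loose arrow between any two objects, and it is monoidal under multiplication. The group has no braiding.

### Transposable monads

For a monad $T$ on $C$, let $\mathbb{K}\mathrm l(T)$ be the double category with loose arrows $x:A\to TB$ and Kleisli composition. It has a unique cell $x\to y$ with sides $(h,k)$ whenever $Tk\circ x=y\circ h$. Its companions are the pure maps.

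Call $T$ a *local right adjoint* if every $T_B:C/B\to C/TB$ has a left adjoint. When $C$ has a terminal object, this is equivalent to being a parametric right adjoint [W].

**Corollary 7.4.** *$\mathbb{K}\mathrm l(T)$ is equivalent over $C$ to some $\mathrm{Ctx}(M)$ if and only if $T$ is a local right adjoint. If $C$ has a terminal object, the following are equivalent:*

(a) *$T$ is a parametric right adjoint;*

(b) *the Kleisli category of $T$ is isomorphic to the loose category of a contextad with discrete fibres, by an isomorphism that fixes objects and preserves pure maps.*

*One may then take $M=C/T1$.*

*Proof.* For $x:A\to TB$, let $\mathrm{Fact}(x)=x\downarrow T_B$ be the category of factorisations $x=Tf\circ g$. The extension cells are the cells $y\to Tk\circ y$ with sides $(1,k)$. Unwinding the definition, $g:A\to TX$ is generic exactly when $(g,k)$ is initial in $\mathrm{Fact}(Tk\circ g)$ for every $k$ with domain $X$. So generic factorisations give left adjoints to all $T_B$.

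Conversely, suppose every $\mathrm{Fact}(x)$ has an initial object, and let $(g,f)$ be one. For every $k$ we have
$$\mathrm{Fact}(Tk\circ g)/(g,k)\cong\mathrm{Fact}(g).$$
Taking $k=f$ shows that $(g,1)$ is initial in $\mathrm{Fact}(g)$. For arbitrary $k$, the map from the initial object to $(g,k)$ and the identity of $(g,k)$ are then both initial in this slice. So $(g,k)$ is initial, and $g$ is generic. Theorem A proves the first claim.

(a)⇒(b). In any $\mathrm{Ctx}(M)$, the category $M$ is isomorphic over $C$ to the fibre $t^{-1}(1)$. For $\mathbb{K}\mathrm l(T)$ this fibre is $C/T1$, so we may take $M=C/T1$ in (G). Its fibres are discrete. Both double categories then have only identity globular cells, so the equivalence over $C$ is an isomorphism. It preserves companions, which are the pure maps.

(b)⇒(a). By (1), in both double categories a cell $x\to y$ with sides $(h,k)$ exists exactly when $x;k_*=h_*;y$, and it is then unique. So the given isomorphism extends to the double categories, and the first claim applies. ∎

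The implication (a)⇒(b) is the general transposition theorem anticipated in [CM]. On $\mathbf{Set}$, the converse shows that the polynomial monads treated there are the only examples.

The definition of "transposable" in [CM] does not explicitly require pure maps to be preserved, although all the transpositions constructed there preserve them. Our converse uses that requirement.
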